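\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}
\def\HH{\mathcal{H}}\def\PP{\mathcal{P}}\def\MM{\mathcal{M}}\def\EE{\mathcal{E}}
\def\wh{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\title{On the Range of the Tuning Parameters\\ in the Functional Sieve Bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The functional sieve bootstrap fits a vector autoregression of order $p$ to the first $m$ principal component scores of a functional time series of length $n$. Its existing theory requires $p=o(n^{1/14})$, $m=O(p^{1/3})$, separated eigenvalues and conditions on the autoregressive coefficients. We prove that the same procedure is valid for the finite Fourier transform of every $L^4$-$\mathcal M$ approximable process as soon as $m,p\to\infty$ and $p\log^4p=o(n\delta_m^2)$, where $\delta_m$ is a lower bound for the spectral density of the scores. Validity holds in Mallows' metric and uniformly in the frequency. A counterexample shows that the exponent of $\delta_m$ cannot be lowered, and that no growth restriction which ignores the process can guarantee validity. For a class of sub-Gaussian linear processes the condition $(m+\log p)\,p\log^2p=o(n)$ suffices. Up to logarithms, this is the whole range in which the procedure is defined. Data-dependent parameters, spectral densities with zeros and the partial sum process are also covered.
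\end{abstract}

\noindent{\it MSC:} Primary 62M10, 62M15; secondary 62G09.\\
{\it Keywords:} Bootstrap, Fourier transform, principal components, spectral density operator, Yule--Walker estimator.

\section{Introduction}

The limit laws of most statistics of a functional time series involve its spectral density operator, which makes resampling attractive. Available methods include the stationary bootstrap of Politis and Romano (1994), the block bootstrap studied by Dehling et al.\ (2015) and the frequency domain bootstrap of Rademacher et al.\ (2026). Paparoditis (2018) introduced the functional sieve bootstrap (FSB), which resamples the residuals of a VAR($p$) model fitted to the first $m$ empirical principal component scores.

His main result, Theorem 4.1 of that paper, establishes validity for the finite Fourier transform at a fixed frequency. The process is assumed to be $L^4$-$\mathcal M$ approximable, with a spectral density operator of full rank and with $\sum_h h^2\|C_h\|_{HS}<\infty$. The parameters must satisfy
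\begin{equation}\label{eq.old}
m^3=O(p)\qquad\text{and}\qquad p^{14}\lambda_m^{-4}\sum_{j=1}^m\alpha_j^{-2}=o(n),
\end{equation}
where the $\lambda_j$ are the eigenvalues of the covariance operator and the $\alpha_j$ are the gaps between them. A tail condition on the autoregressive coefficients and a rate of convergence for their estimators are assumed as well. Paparoditis and Shang (2023) adapted the method to prediction bands. Paparoditis et al.\ (2024) proved its validity for the partial sum process, again under \eqref{eq.old}. Even for scalar series the classical restrictions are strong: Berk (1974) requires $p^3=o(n)$ for autoregressive spectral estimation, and the sieve bootstrap results of B\"uhlmann (1997) and Kreiss et al.\ (2011) work with smaller orders still.

The fitted model has $mp$ regressors per equation. One might therefore hope that the FSB is valid for every weakly dependent process whenever $m,p\to\infty$ and $mp=o(n)$. We show that this is false, even for arbitrarily slowly growing $m$ and $p$. What is true in general is that $p\log^4p=o(n\delta_m^2)$ suffices, where $\delta_m$ bounds the spectral density of the scores from below, and the power of $\delta_m$ is sharp. No eigenvalue gaps, no condition on autoregressive coefficients and no lower bound on $p$ in terms of $m$ are needed. For sub-Gaussian linear processes which behave alike in all directions, the hoped-for statement holds up to logarithmic factors. We do not know whether these factors can be removed.

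Earlier proofs compare the fitted coefficients with those of an infinite order autoregression by means of Baxter's inequality. We make no such comparison. We regard the Yule--Walker equations as a Galerkin scheme for the coboundary decomposition of Gordin (1969), see also Phillips and Solo (1992), and prove an energy estimate in the spirit of C\'ea (1964). Its constants depend neither on the dimension nor on the order. The bootstrap process is then coupled with a companion process, a notion taken from Kreiss et al.\ (2011).

Section 2 introduces the assumptions and the decomposition. Section 3 recalls the algorithm and gives two approximation results for the bootstrap process. Section 4 contains the validity theorems. Section 5 discusses the admissible parameters and presents the counterexample. All proofs are in Section 6.

\section{The Process and its Long-Run Innovations}

\subsection{The functional set-up}

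Let $\HH$ be a real separable Hilbert space with complexification $\HH_\C$. The inner product is linear in its first argument, and $x\otimes y=\langle\cdot,x\rangle y$. The operator, Hilbert--Schmidt and nuclear norms are $\|\cdot\|$, $\|\cdot\|_{HS}$ and $\|\cdot\|_N$, and $T^\dagger$ is the adjoint of $T$. For a random element we put $\|Z\|_r=(E\|Z\|^r)^{1/r}$. The backshift operator is $L$.

Let $X_t=\phi(\varepsilon_t,\varepsilon_{t-1},\ldots)$ be a centered process in $\HH$ with i.i.d.\ $\varepsilon_t$. Let $X_j^{(j)}$ be obtained from $X_j$ by replacing $\varepsilon_0,\varepsilon_{-1},\ldots$ with independent copies. Our basic condition is the $L^4$-$\mathcal M$ approximability of H\"ormann and Kokoszka (2010).

\head{Assumption 1} $\sum_{j\ge0}\|X_j-X_j^{(j)}\|_4<\infty$.
\medskip

The autocovariance operators $C_h=EX_0\otimes X_h$ are then summable in nuclear norm. We write
\[ f_\omega=2\pi\mathcal F_\omega=\sum_{h\in\Z}C_he^{-ih\omega}. \]
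After replacing $\HH$ by the closure of the range of $C_0$, the operator $C_0$ has eigenvalues $\lambda_1\ge\lambda_2\ge\cdots>0$ with orthonormal eigenvectors $v_j$. Let $P_m$ be the projection onto $V_m=\mathrm{span}(v_1,\ldots,v_m)$. If $\dim\HH<\infty$, the phrase ``$m\to\infty$'' means that eventually $m=\dim\HH$.

For a finite dimensional subspace $V$ with projection $P_V$, let $\delta(V)$ be the minimum of $\langle f_\omega v,v\rangle$ over all $\omega$ and all unit vectors $v\in V_\C$. Let $\tau_p(V)$ be the smallest eigenvalue of the covariance matrix of $(P_VX_0,\ldots,P_VX_p)$ on $V^{p+1}$. Without eigenvalue gaps the empirical principal subspace need not be close to $V_m$. We therefore set
\[ \delta_m=\inf_V\delta(V),\qquad \tau_{m,p}=\inf_V\tau_p(V), \]
where $V$ runs through the $m$-dimensional subspaces on which $\langle C_0v,v\rangle\ge\lambda_m\|v\|^2/2$. Then $\delta_m\le\tau_{m,p}\le\lambda_m$. If $f_\omega\ge cC_0$ for all $\omega$, then $\delta_m\ge c\lambda_m/2$.

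\begin{lemma}\label{le.pos}
If $f_\omega$ is injective for every $\omega$, then $\delta_m>0$. If $f_\omega$ is injective for infinitely many $\omega\in(-\pi,\pi]$, then $\tau_{m,p}>0$.
\end{lemma}

Better rates are available when moments and dependence are controlled in each direction relative to the variance in that direction. Below, $\|\cdot\|_{\psi_2}$ is the sub-Gaussian norm.

\head{Assumption 2} For some $c>0$, $f_\omega\ge cC_0$ for all $\omega$. There is a summable sequence $(\kappa_j)$ with $\|\langle X_j-X_j^{(j)},v\rangle\|_4\le\kappa_j\langle C_0v,v\rangle^{1/2}$ for all $v\in\HH$ and $j\geq0$.

\head{Assumption 3} For some $c>0$, $f_\omega\ge cC_0$ for all $\omega$. The process is linear, $X_t=\sum_{j\ge0}\Psi_j\varepsilon_{t-j}$ with centered $\varepsilon_t$, and $\|\langle\Psi_j\varepsilon_0,v\rangle\|_{\psi_2}\le\kappa'_j\langle C_0v,v\rangle^{1/2}$ for all $v\in\HH$, where $\kappa_j'>0$ and $\sum_j(1+j)\kappa'_j<\infty$.
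\medskip

Each assumption implies the preceding one. For example, independent Gaussian AR(1) scores with coefficients bounded away from $\pm1$ satisfy Assumption 3, whatever the $\lambda_j$. Under Assumptions 2 and 3 the relevant dimension is
\[ N_m=\sum_{j\ge1}\frac{\lambda_j}{\lambda_j+\lambda_m}. \]
We have $N_m\asymp m$ if $\lambda_j\asymp j^{-\beta}$ with $\beta>1$, or if $\lambda_j\asymp e^{-\beta j}$ with $\beta>0$.

\subsection{Coboundary decomposition and companion process}

Let $\Pi_t$ be the orthogonal projection in $L^2(\Omega;\HH)$ onto the closure of the finite sums $\sum_{j\ge0}B_jX_{t-j}$ with bounded operators $B_j$. Thus $\langle\Pi_tZ,v\rangle$ is the best linear predictor of $\langle Z,v\rangle$ from all coordinates of $X_t,X_{t-1},\ldots$. Since $X_j^{(j)}$ is independent of $X_0,X_{-1},\ldots$, we have $\Pi_0X_j=\Pi_0(X_j-X_j^{(j)})$, so $\sum_j\|\Pi_0X_j\|_2<\infty$. Put
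\[ \psi_{j,t}=(\Pi_t-\Pi_{t-1})X_{t+j},\qquad h_t(\omega)=\sum_{j\ge1}e^{-ij\omega}\Pi_tX_{t+j}. \]
The long-run innovation at frequency $\omega$ is
\begin{equation}\label{eq.D}
D_t(\omega)=\sum_{j\ge0}e^{-ij\omega}\psi_{j,t}=X_t+h_t(\omega)-e^{i\omega}h_{t-1}(\omega).
\end{equation}
It is a white noise, uncorrelated with $X_s$ for $s<t$. Multiplying \eqref{eq.D} by $e^{-it\omega}$ and summing over $t$ shows that $ED_0(\omega)\otimes D_0(\omega)=f_\omega$.

The sequence $\Theta_t=(\psi_{j,t})_{j\ge0}$ is stationary, ergodic, centered and square integrable in $\ell^1(\HH)$. Let $\Theta^\circ_t=(\psi^\circ_{j,t})_{j\ge0}$ be i.i.d.\ copies of $\Theta_0$, and define
\[ X^\circ_t=\sum_{j\ge0}\psi^\circ_{j,t-j},\qquad D^\circ_t(\omega)=\sum_{j\ge0}e^{-ij\omega}\psi^\circ_{j,t}. \]
We call $X^\circ$ the companion process. It has the same spectral density operator as $X$.

\section{The Functional Sieve Bootstrap}

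\subsection{The procedure}

The algorithm is that of Paparoditis (2018), written without coordinates. For $1\le t\le n$ let either $Y_t=X_t$ or $Y_t=X_t-\overline X_n$; our results hold for both choices. Put $Y_t=0$ for all other $t$.

\begin{itemize}
\item[] {\it Step 1}: Let $\wh P$ be the projection onto the span $\wh V$ of $m$ leading eigenvectors of $\wh C_0=n^{-1}\sum_{t=1}^n(X_t-\overline X_n)\otimes(X_t-\overline X_n)$. Put $\wh\xi_t=\wh PY_t$.
\item[] {\it Step 2}: Compute the Yule--Walker polynomial $\wh A(z)=I-\sum_{j=1}^p\wh A_jz^j$ on $\wh V$. Equivalently, minimize $\sum_{t\in\Z}\|\wh e_t\|^2$, where $\wh e_t=\wh A(L)\wh\xi_t$.
\item[] {\it Step 3}: Draw i.i.d.\ $e^*_t$ from the centered residuals $\wh e_{p+1},\ldots,\wh e_n$. Let $\xi^*_t$ be the stationary solution of $\wh A(L)\xi^*_t=e^*_t$.
\item[] {\it Step 4}: Independently, draw i.i.d.\ $U^*_t$ from $(I-\wh P)(X_s-\overline X_n)$, $1\le s\le n$. Set $X^*_t=\xi^*_t+U^*_t$.
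\end{itemize}
Expectations and laws conditional on the data are denoted by $E^*$ and $\mathcal L^*$.

\subsection{Approximation of the bootstrap process}

\head{Assumption 4} The sequences $m=m(n)$ and $p=p(n)$ tend to infinity, and {\it one} of the following holds:
\begin{enumerate}
\item[(a)] Assumption 1 and $p\log^4p=o(n\delta_m^2)$;
\item[(b)] Assumption 1 and $p^2\log^4p=o(n\tau_{m,p}^2)$;
\item[(c)] Assumption 2 and $N_m^2\,p\log^4p=o(n)$;
\item[(d)] Assumption 3 and $(N_m+\log p)\,p\log^2p=o(n)$.
\end{enumerate}
By Lemma \ref{le.pos}, case (b) allows $f_\omega$ to be singular, or to vanish, at some frequencies. For scalar non-invertible processes, conditions on the smallest eigenvalue of the Toeplitz matrix were used by Poskitt (2008).

The empirical counterpart of \eqref{eq.D} is
\[ \wh D_t(\omega)=\wh\Psi(\omega)\wh e_t,\qquad \wh\Psi(\omega)=\wh A(e^{-i\omega})^{-1}. \]
The next result is the core of the paper. It concerns only the product $\wh\Psi(\omega)\wh e_t$ and makes no claim about the accuracy of the $\wh A_j$.

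\begin{proposition}\label{pr.res}
Under Assumption 4, with probability tending to one, $\wh A$ is uniquely defined and $\wh A(z)$ is invertible for $|z|\le1$. Moreover,
\[ \sup_\omega\frac1n\sum_{t=p+1}^n\|\wh D_t(\omega)-D_t(\omega)\|^2\stackrel P\to0. \]
\end{proposition}

\begin{proposition}\label{pr.coup}
Under Assumption 4 one can construct, given the data, $X^*$ together with a copy $X^\circ$ of the companion process such that
\[ \sup\Big\{E^*\Big\|\sum_tc_t(X^*_t-X^\circ_t)\Big\|^2:\ c_t\in\C,\ \sum_t|c_t|^2\le1\Big\}\stackrel P\to0. \]
Furthermore, the spectral density operator $\mathcal F^*_\omega$ of $X^*$ satisfies $\sup_\omega\|\mathcal F^*_\omega-\mathcal F_\omega\|_N\stackrel P\to0$.
\end{proposition}

\section{Bootstrap Validity}

\subsection{Functional finite Fourier transform}

Let $S_n(\omega)=\sum_{t=1}^nX_te^{-it\omega}$ and $S^*_n(\omega)=\sum_{t=1}^nX^*_te^{-it\omega}$. The limit theory of $S_n(\omega)$ is treated by Cerovecki and H\"ormann (2017). Let $d_2$ be Mallows' metric. On a separable Banach space, convergence in $d_2$ is equivalent to weak convergence together with convergence of the second moment of the norm; see Bickel and Freedman (1981), Lemma 8.3.

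\begin{theorem}\label{th.main}
Under Assumption 4,
\begin{enumerate}
\item[(i)] $\sup_\omega d_2\big(\mathcal L(n^{-1/2}S_n(\omega)),\,\mathcal L^*(n^{-1/2}S^*_n(\omega))\big)\stackrel P\to0$,
\item[(ii)] $\sup_\omega n^{-1}\big\|E^*S^*_n(\omega)\otimes S^*_n(\omega)-ES_n(\omega)\otimes S_n(\omega)\big\|_N\stackrel P\to0$.
\end{enumerate}
Both statements remain true if the algorithm is run with data-dependent parameters $\wh m\le m$ and $\wh p\le p$ which tend to infinity in probability.
\end{theorem}

For $\HH=\R^d$ and a positive definite spectral density, this gives validity of the ordinary Yule--Walker sieve bootstrap for the mean whenever $p\to\infty$ and $p\log^4p=o(n)$. Proposition \ref{pr.coup} gives uniform consistency of the autoregressive spectral estimator in the same range.

\begin{remark}\label{re.compare}
The proof uses $\delta_m$ and $\tau_{m,p}$ only as lower bounds for $\delta(\wh V)$ and $\tau_p(\wh V)$. The square roots of $\delta(V)$ and $\tau_p(V)$ are Lipschitz in $P_V$, with a constant depending only on $\sup_\omega\|f_\omega\|$. The Davis--Kahan inequality gives $\|\wh P-P_m\|=O_P(n^{-1/2}/(\lambda_m-\lambda_{m+1}))$. Hence $\delta_m$ may be replaced by $\delta(V_m)$ if $n\delta(V_m)(\lambda_m-\lambda_{m+1})^2\to\infty$, and likewise for $\tau_{m,p}$.

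This allows a comparison with Paparoditis (2018). His hypotheses include an assumed rate for the coefficient estimators, so they are not formally nested with ours. However, the proof of his Lemma 6.3 rests on the bound $O(\sqrt m/\lambda_m+p)$ for the inverse block Toeplitz matrix of the scores. Whenever that bound holds, \eqref{eq.old} gives $\tau_p(V_m)\ge c\lambda_m/p$. Then \eqref{eq.old} alone implies the gap condition above and Assumption 4(b) for $\tau_p(V_m)$, even with $\log p$ replaced by $\log^3n$.
\end{remark}

\subsection{Partial sums and fully functional testing}

\begin{theorem}\label{th.fclt}
Suppose that Assumption 4 holds with $\log p$ replaced by $\log^3n$. Then, conditionally on the data and in probability, the process $n^{-1/2}\sum_{t\le nu}X^*_t$, $u\in[0,1]$, converges weakly in $D([0,1];\HH)$ to a Brownian motion with covariance operator $f_0$.
\end{theorem}

This is the conclusion of Theorem 2.1 of Paparoditis et al.\ (2024), without their conditions on cumulants and on the distribution of the innovations. By continuous mapping, the bootstrap CUSUM test of that paper has asymptotically correct level in the present range, provided $f_0\ne0$. In the same way, Theorem \ref{th.main} at $\omega=0$ extends the range of the two-sample test of Paparoditis (2018).

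\section{Choice of Parameters and Limits of Validity}

\subsection{The admissible range}

Suppose that $\lambda_j=j^{-\beta}$ with $\beta>1$ and that $f_\omega\ge cC_0$. The conditions then read as follows.
\begin{center}
\begin{tabular}{ll}
\hline
Condition \eqref{eq.old} & $m^{6\beta+3}p^{14}=o(n)$ and $m^3=O(p)$\\
Assumption 4(a) & $m^{2\beta}p\log^4p=o(n)$\\
Assumption 4(c) & $m^2p\log^4p=o(n)$\\
Assumption 4(d) & $(m+\log p)\,p\log^2p=o(n)$\\
\hline
\end{tabular}
\end{center}
For $\beta=2$ the first line forces $m=o(n^{1/57})$. The last line admits $m=n^a$ and $p=n^b$ for all $a,b>0$ with $a+b<1$, and it is optimal up to logarithms. Indeed, the Yule--Walker matrix is the Gram matrix of $mp$ vectors in $\R^{n+p-1}$, so it is singular once $mp\ge n+p$.

Theorem \ref{th.main} also justifies the eigenvalue rule $\wh m=\max\{j:\wh\lambda_j\ge\wh\lambda_1\log n/\sqrt n\}$ of H\"ormann and Kidzi\'nski (2015), which is one ingredient of the selection method of Paparoditis (2018). Here the $\wh\lambda_j$ are the eigenvalues of $\wh C_0$. Suppose that Assumption 1 holds and $f_\omega\ge cC_0$. With probability tending to one, $\wh m\le m=\max\{j:\lambda_j\ge\lambda_1\log n/(2\sqrt n)\}$, and $n\delta_m^2$ is at least of order $\log^2n$. So this rule may be combined with any order $\wh p\le\log n$ that tends to infinity in probability.

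\subsection{A counterexample}

\begin{theorem}\label{th.counter}
Let $a_n\uparrow\infty$ be arbitrary. There is a linear process satisfying Assumption 1, with geometrically decaying $\|C_h\|_N$, distinct eigenvalues and $C_0/4\le f_\omega\le4C_0$, and there are parameters $m=p\to\infty$ with
\[ m\le a_n,\qquad n\delta_m^2\ge1/a_n \]
for all large $n$, such that the FSB fails for the sample mean. More precisely, for some unit vector $u_1$ the variable $\sqrt n\langle\overline X_n,u_1\rangle$ is standard normal for all $n$. Along a subsequence, the L\'evy distance between $\mathcal L^*(\sqrt n\langle\overline X^*_n,u_1\rangle)$ and $N(0,\sigma_n^2)$ tends to zero in probability, where $\sigma_n\ge3/2$.
\end{theorem}

Thus no upper bounds on $m$ and $p$ that tend to infinity and depend on $n$ alone can guarantee validity under Assumption 1. Taking $a_n=\log n$ shows that Assumption 4(a) cannot be replaced by $(mp)^A=o(n\delta_m^{\theta})$ for any $A>0$ and $0<\theta<2$.

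In the example, a small principal component carries information about the future of the first one. In the population this information is masked by rare large shocks. These shocks do not occur in the sample, and the fitted autoregression acquires a spurious feedback loop.

\section{Auxiliary Results and Proofs}

Throughout, $\ell=\log(3p)$, and $C$ denotes constants that do not depend on $n,m,p$. Let $Q$ be a nonrandom bounded positive operator with bounded inverse, and put $|v|=\|Q^{1/2}v\|$. We will take $Q=I$ in cases (a) and (b), and $Q=C_0+\lambda_mI$ in cases (c) and (d).

Let $\PP_k$ be the space of polynomials $a(z)=\sum_{j=0}^ka_jz^j$ with $a_j\in\wh V_\C$. Write $|a|_\infty$ and $|a|_1$ for the maximum and the mean of $|a(e^{i\theta})|$ over $\theta$. Put $a[X]_t=\sum_j\langle a_j,X_{t-j}\rangle$ and
\[ \langle a,b\rangle_X=E\,a[X]_0\overline{b[X]_0},\qquad \langle a,b\rangle_Y=\frac1n\sum_{t\in\Z}a[Y]_t\overline{b[Y]_t}. \]
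In population quantities such as $\langle a,b\rangle_X$, coefficients that depend on the data are always held fixed. For $a,b\in\PP_p$,
\begin{equation}\label{eq.diff}
\langle a,b\rangle_Y-\langle a,b\rangle_X=\frac1{2\pi}\int_{-\pi}^\pi\langle\EE(\theta)a(e^{i\theta}),b(e^{i\theta})\rangle\,d\theta,
\end{equation}
where $\EE(\theta)=\sum_{|h|\le p}\big(n^{-1}\sum_tY_t\otimes Y_{t+h}-C_h\big)e^{-ih\theta}$. The sampling error is measured by
\[ \rho=\max_\theta\|Q^{-1/2}\EE(\theta)Q^{-1/2}\|,\qquad \rho'=\max_\theta\|Q^{-1/2}\EE(\theta)\wh P\|_{HS}. \]
Put $\wh f_\omega=n^{-1}\sum_{t\in\Z}\wh D_t(\omega)\otimes\wh D_t(\omega)$. Let $\delta$, $\wh\delta$ and $\tau$ be the largest numbers such that
\[ \langle f_\omega v,v\rangle\ge\delta|v|^2,\qquad\langle\wh f_\omega v,v\rangle\ge\wh\delta|v|^2,\qquad\|a\|_X^2\ge\tau\sum_j|a_j|^2 \]
for all $\omega$, $v\in\wh V_\C$ and $a\in\PP_p$. Note that $\tau\ge\delta$. Finally, let $\Lambda>0$ satisfy $\|\langle v,h_0(\omega)\rangle\|_2\le\Lambda|v|$ for all $v$ and $\omega$.

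For a given $\omega$, let $W$ denote multiplication by $e^{-i\omega}z$. It is an isometry for both inner products. If we identify $a$ with the random variable $a[X]_0$, then $W$ extends to the unitary operator $e^{-i\omega}L$. Put $D_v=\langle v,D_0(\omega)\rangle$ and $h_v=\langle v,h_0(\omega)\rangle$. Then \eqref{eq.D} says that $D_v=v+(1-W)h_v$, and $D_v$ is orthogonal to $Wh_v$ and to $W\PP_{p-1}$. Every isometry satisfies
\begin{equation}\label{eq.energy}
\|(1-W)u\|^2=-2\re\langle(1-W)u,Wu\rangle,\qquad\langle(1-W)y,Wu\rangle=-\langle y,(1-W)u\rangle.
\end{equation}
We also need
\begin{equation}\label{eq.leb}
|u|_1\le\ell\,|(1-W)u|_\infty,\qquad u\in\PP_{p-1}.
\end{equation}
To see this, note that $b=(1-W)u$ vanishes at $e^{i\omega}$. Bernstein's inequality gives $|u(e^{i(\omega+x)})|\le\frac\pi2\min(p,1/|x|)\,|b|_\infty$ for $|x|\le\pi$, and integration yields \eqref{eq.leb}. The argument applies to coefficients in any normed space.

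The first two lemmas are deterministic.

\begin{lemma}\label{le.lower}
Suppose that $\tau>0$ and $\rho\le\tau/2$. Then $\wh A$ is uniquely defined, $\wh A(z)$ is invertible for $|z|\le1$, and $\wh\delta\ge\tau/(2p+2)$. If also $16\rho\ell\le\delta$, then
\[ \wh\delta\ge\min\{\delta/16,\ \delta^2/(512\Lambda^2)\}. \]
\end{lemma}

\head{Proof:} By \eqref{eq.diff},
\begin{equation}\label{eq.equiv}
2\|a\|_Y^2\ge\|a\|_X^2\ge\tau\sum_j|a_j|^2,\qquad a\in\PP_p.
\end{equation}
Hence the minimizer in Step 2 is unique. For $b\in\wh V_\C$ put $a_b(z)=b-\sum_j\wh A_j^\dagger b\,z^j$. Then $a_b[Y]_t=\langle b,\wh e_t\rangle$, and the normal equations say that $a_b$ is $Y$-orthogonal to $z\PP_{p-1}$. Suppose that $b\ne0$ and $a_b(z_0)=0$ with $|z_0|\le1$. Then $a_b=(1-z/z_0)u$ with $u\in\PP_{p-1}$, so $\|u\|_Y^2=\|a_b\|_Y^2+|z_0|^{-2}\|u\|_Y^2$. This contradicts $\|a_b\|_Y>0$ and proves the invertibility.

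Given $\omega$ and $v\in\wh V_\C$, let $w_v=a_b$ with $b=\wh\Psi(\omega)^\dagger v$. Then $w_v[Y]_t=\langle v,\wh D_t(\omega)\rangle$ and $w_v(e^{i\omega})=v$. Hence
\begin{equation}\label{eq.gal}
w_v=v+(1-W)g_v\ \text{ with }g_v\in\PP_{p-1},\qquad\langle w_v,Wu\rangle_Y=0\ \text{ for }u\in\PP_{p-1}.
\end{equation}
For every $\theta$ we have $\wh\Psi(\theta)^\dagger w_v(e^{i\theta})=b$. So $\langle\wh f_\theta w_v(e^{i\theta}),w_v(e^{i\theta})\rangle$ does not depend on $\theta$, and
\begin{equation}\label{eq.sup}
\wh\delta\,|w_v|_\infty^2\le\langle\wh f_\omega v,v\rangle=\|w_v\|_Y^2.
\end{equation}

Now choose $\omega$ and $v$ with $|v|=1$ and $\langle\wh f_\omega v,v\rangle=\wh\delta$. The Cauchy--Schwarz inequality and \eqref{eq.equiv} give $1=|w_v(e^{i\omega})|^2\le2(p+1)\wh\delta/\tau$, which is the first bound.

For this choice, \eqref{eq.sup} gives $|w_v|_\infty\le1$, so $|g_v|_1\le2\ell$ by \eqref{eq.leb}. By \eqref{eq.diff} and \eqref{eq.gal}, $|\langle w_v,Wg_v\rangle_X|\le2\rho\ell$. Since $w_v-D_v=(1-W)(g_v-h_v)$, the identity \eqref{eq.energy} and the orthogonality of $D_v$ yield
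\[ \|w_v-D_v\|_X^2=2\re\langle w_v,Wh_v\rangle_X-2\re\langle w_v,Wg_v\rangle_X\le2\Lambda\|w_v\|_X+4\rho\ell. \]
As $\|w_v\|_X^2\le2\wh\delta$, it follows that
\[ \delta\le\|D_v\|_X^2\le4\wh\delta+4\Lambda(2\wh\delta)^{1/2}+8\rho\ell. \]
The last term is at most $\delta/2$. So one of the other two is at least $\delta/4$. \hfill$\Box$

\begin{lemma}\label{le.cea}
Suppose that $\tau>0$ and $\rho\le\tau/2$, and fix $\omega$. Let $K(z)=\sum_{j<p}K_jz^j$ with operators $K_j=\wh PK_j\wh P$. Put $G(z)=\sum_jG_jz^j=\wh P+(1-e^{i\omega}z)K(z)$ and
\[ M=\sum_j\|G_j\|,\qquad r=\|K(L)X_0-\wh Ph_0(\omega)\|_2,\qquad\Delta^2=\frac1n\sum_{t\in\Z}\|\wh D_t(\omega)-G(L)Y_t\|^2. \]
Then
\[ \Delta^2\le2\sqrt2\,r\Delta+2M(M+1)\,\rho'\ell\,\big(\tr\wh f_\omega/\wh\delta\big)^{1/2}. \]
\end{lemma}

\head{Proof:} Let $v$ run through an orthonormal basis of $\wh V$ with respect to $\|\cdot\|$. Put
\[ k_v=\sum_jK_j^\dagger v\,z^j,\qquad d_v=\sum_jG_j^\dagger v\,z^j=v+(1-W)k_v,\qquad u_v=g_v-k_v. \]
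Then $w_v-d_v=(1-W)u_v$, and we have $\Delta^2=\sum_v\|w_v-d_v\|_Y^2$ and $r^2=\sum_v\|k_v-h_v\|_X^2$. By \eqref{eq.energy} and \eqref{eq.gal},
\[ \Delta^2=2\re\sum_v\langle d_v,Wu_v\rangle_Y. \]
For the population inner product, the orthogonality of $D_v$ and \eqref{eq.energy} give
\[ \langle d_v,Wu_v\rangle_X=\langle(1-W)(k_v-h_v),Wu_v\rangle_X=-\langle k_v-h_v,w_v-d_v\rangle_X. \]
By \eqref{eq.equiv}, the sum of these terms over $v$ has modulus at most $\sqrt2\,r\Delta$.

It remains to bound the difference between the two inner products. For each $\theta$, the map $v\mapsto d_v(e^{i\theta})$ is an operator on $\wh V_\C$ of norm at most $M$. Therefore
\[ \sum_v\|Q^{-1/2}\EE(\theta)d_v(e^{i\theta})\|^2\le M^2\rho'^2,\qquad\sum_v|d_v(e^{i\theta})|^2\le M^2\sum_v|v|^2\le M^2\tr\wh f_\omega/\wh\delta. \]
By \eqref{eq.sup}, also $\sum_v|w_v(e^{i\theta})|^2\le\tr\wh f_\omega/\wh\delta$. Apply \eqref{eq.leb} to the vector $(u_v)_v$. It shows that the mean over $\theta$ of $(\sum_v|u_v(e^{i\theta})|^2)^{1/2}$ is at most $\ell(M+1)(\tr\wh f_\omega/\wh\delta)^{1/2}$. Now \eqref{eq.diff} and the Cauchy--Schwarz inequality complete the proof. \hfill$\Box$
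\medskip

Part (i) of the next lemma adapts the coupling argument for quadratic forms of Liu and Wu (2010). Bounds related to part (ii) in finite dimensions are given by Lamperski (2023).

\begin{lemma}\label{le.mom}
Let $p\le n$, $Z_t=Q^{-1/2}X_t$ and $\nu=\sum_{j\ge0}\|Z_j-Z_j^{(j)}\|_4$.
\begin{enumerate}
\item[(i)] $E\max_\theta\|Q^{-1/2}\EE(\theta)Q^{-1/2}\|_{HS}\le C\nu^2\ell\sqrt{p/n}$.
\item[(ii)] Let $Q=C_0+\lambda_mI$. Under Assumption 2, $\nu^2\le CN_m$. Under Assumption 3, $E\rho\le C(\sqrt x+x)$ with $x=(N_m+\ell)p/n$.
\end{enumerate}
\end{lemma}

\head{Proof:} Let $\MM_k=E(\cdot\,|\,\varepsilon_k,\varepsilon_{k-1},\ldots)-E(\cdot\,|\,\varepsilon_{k-1},\varepsilon_{k-2},\ldots)$. A superscript $\{k\}$ indicates that $\varepsilon_k$ alone is replaced by an independent copy. Put $\nu_j=\|Z_j-Z_j^{\{0\}}\|_4$. Then $\|\MM_0Z_j\|_4\le\nu_j$ and $\sum_j\nu_j\le2\nu$.

It follows that the autocovariances of $Z$ have nuclear norms summing to at most $C\nu^2$, and that a sum of at most $n$ consecutive $Z_t$ has $L^2$ norm at most $2\nu\sqrt n$. So the bias of the sample autocovariances and the centering by $\overline X_n$ together contribute at most $C\nu^2p/n$. It remains to bound $F-EF$, where
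\[ F(\theta)=\frac1n\sum_{s,t}T_{st}(\theta)Z_s\otimes Z_t,\qquad T_{st}(\theta)=e^{-i(t-s)\theta}\,1\{|t-s|\le p,\ 1\le s,t\le n\}. \]
Let $q=2\ell$. By Bernstein's inequality, the norm of a trigonometric polynomial of degree $p$ is at least half its maximum on an interval of length $1/p$. Hence its maximum is at most $C$ times its norm in $L^q(d\theta/2\pi)$.

(i) The space $\mathbb B$ of Hilbert-valued functions in $L^q(d\theta/2\pi)$ is $2$-smooth with constant $\sqrt{q-1}$. By Pinelis (1994), Theorem 4.1, martingale differences $d_k$ in $\mathbb B$ satisfy
\begin{equation}\label{eq.pin}
\Big\|\sum_kd_k\Big\|_r^2\le Cq\sum_k\|d_k\|_r^2,\qquad r=2,4.
\end{equation}
Write $Z_t=\sum_j\MM_{t-j}Z_t$ and apply \eqref{eq.pin} with $r=4$ for each $j$. This shows that $\max_\theta\|\sum_tT_{st}(\theta)Z_t\|$ has $L^4$ norm at most $C\nu\sqrt{qp}$. The same holds for sums over $s$. In the identity
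\[ Z_s\otimes Z_t-Z_s^{\{k\}}\otimes Z_t^{\{k\}}=(Z_s-Z_s^{\{k\}})\otimes Z_t+Z_s^{\{k\}}\otimes(Z_t-Z_t^{\{k\}}) \]
we sum the first term over $t$ first and the second over $s$ first. H\"older's inequality gives
\[ \|\MM_kF\|_2\le\|F-F^{\{k\}}\|_2\le\frac{C\nu\sqrt{qp}}n\sum_{t=1}^n\nu_{t-k}. \]
Since $\sum_k(\sum_{t=1}^n\nu_{t-k})^2\le4n\nu^2$, the claim follows from \eqref{eq.pin} with $r=2$.

(ii) Under Assumption 2, Minkowski's inequality gives
\[ \|Z_j-Z_j^{(j)}\|_4^2\le\sum_i\|\langle X_j-X_j^{(j)},v_i\rangle\|_4^2/(\lambda_i+\lambda_m)\le\kappa_j^2N_m. \]

Now let Assumption 3 hold. Put $\Sigma=C_0Q^{-1}$, so that $1/2\le\|\Sigma\|\le1$ and $\tr\Sigma=N_m$. The vectors $A_{j,s}=Q^{-1/2}\Psi_j\varepsilon_s/\kappa'_j$ satisfy $\|\langle A_{j,s},v\rangle\|_{\psi_2}\le\langle\Sigma v,v\rangle^{1/2}$, and
\[ nF(\theta)=\sum_{j,k}\kappa'_j\kappa'_k\sum_{s,t}T_{s+j,t+k}(\theta)\,A_{j,s}\otimes A_{k,t}. \]
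It suffices to bound the centered inner sum uniformly in $j$ and $k$.

We use Talagrand's comparison theorem; see Vershynin (2018), Sections 8.6 and 8.7. Suppose that the $\psi_2$ norms of the linear functionals of a centered random vector are bounded by the standard deviations of those of a centered Gaussian vector. Then any seminorm of the former has $L^q$ norm at most $C(\mu+\sqrt q\,\sigma)$, where $\mu$ and $\sigma$ are the mean and the weak standard deviation of that seminorm for the Gaussian vector. Let $\mathbf A$ be a matrix whose rows are finitely many $A_{j,s}$ with distinct $s$. Together with Chevet's inequality for Gaussian matrices, we obtain for every fixed $R$
\begin{equation}\label{eq.chevet}
\big\|\,\|R\mathbf A\|\,\big\|_q\le C\big(\|R\|_{HS}+\sqrt{N_m+q}\,\|R\|\big),\qquad\big\|\,\|R\mathbf A\|_{HS}\big\|_q\le C\sqrt{N_m+q}\,\|R\|_{HS}.
\end{equation}

The sum over $s\ne t$ is four times the average, over a uniformly random index set $\mathcal I$, of the sums over $s\in\mathcal I$, $t\notin\mathcal I$. The real and imaginary parts of each of these have the form $\mathbf A'^\top R\mathbf A$, where $\mathbf A$ and $\mathbf A'$ are independent, $\|R\|\le3p$ and $\|R\|_{HS}^2\le3np$. Apply \eqref{eq.chevet} first to $\mathbf A$, conditionally on $\mathbf A'$, and then to $\mathbf A'$. The $L^q$ norm of $\|\mathbf A'^\top R\mathbf A\|$ is at most
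\[ C\big(\sqrt{N_m+q}\,\|R\|_{HS}+(N_m+q)\|R\|\big)\le Cn(\sqrt x+x). \]
Integrating the $q$th power over $\theta$ gives the same bound for the expected maximum over $\theta$ of the sum over $s\neq t$.

The centered sum over $s=t$ is zero or, up to a factor of modulus one, a sum of at most $n$ i.i.d.\ terms $A_{j,s}\otimes A_{k,s}-EA_{j,s}\otimes A_{k,s}$. It is a block of the centered sum of tensor squares of the pairs $(A_{j,s},A_{k,s})$. Add independent $N(0,\Sigma\oplus\Sigma)$ vectors to these pairs. By Jensen's inequality this can only increase the expected norm. The new vectors are sub-Gaussian relative to their own covariance operator, which has norm of order one and trace of order $N_m$. For such vectors the expected norm is at most $C(\sqrt{nN_m}+N_m)$, by Koltchinskii and Lounici (2017), Theorem 9. \hfill$\Box$

\begin{lemma}\label{le.clt}
Let $Z_t$ be a centered causal function of an i.i.d.\ sequence, with values in $\HH$ and $\sum_j\|\MM_0Z_j\|_2<\infty$. Let $\Gamma$ be the Gaussian process with the same autocovariances. Then the $d_2$ distance between the laws of $n^{-1/2}\sum_{t=1}^nZ_te^{-it\omega}$ and $n^{-1/2}\sum_{t=1}^n\Gamma_te^{-it\omega}$ tends to zero uniformly in $\omega$.
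\end{lemma}

\head{Proof:} Orthogonality of martingale differences gives $\|\sum_tc_tZ_t\|_2\le(\sum_t|c_t|^2)^{1/2}\sum_j\|\MM_0Z_j\|_2$. Let $Z'_t=P_JE(Z_t\,|\,\varepsilon_t,\ldots,\varepsilon_{t-J})$. By dominated convergence, $\sum_j\|\MM_0(Z_j-Z'_j)\|_2\to0$ as $J\to\infty$. So the normalized Fourier transforms of $Z$ and $Z'$ are close in $L^2$, uniformly in $n$ and $\omega$. The same is true for a Gaussian pair with the second moments of $(Z,Z')$.

It therefore suffices to treat the finite dimensional $J$-dependent process $Z'$. Let $\omega_n$ be any sequence. Every subsequence has a further subsequence along which the joint covariance matrix of the real and imaginary parts converges. The weights have modulus $n^{-1/2}$, so Lindeberg's condition holds. The central limit theorem for $J$-dependent arrays gives a common Gaussian limit, and second moments converge. \hfill$\Box$

\head{Proof of Lemma \ref{le.pos}:} Suppose that $\delta_m=0$. Take a minimizing sequence of frequencies and unit vectors, and pass to a subsequence along which the former converge to $\omega$ and the latter converge weakly to $v$. Since $C_0$ is compact, $\langle C_0v,v\rangle\ge\lambda_m/2$, so $v\ne0$. Continuity of $f$ and weak lower semicontinuity give $f_\omega v=0$.

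If $\tau_{m,p}=0$, the same argument yields a nonzero polynomial $a$ of degree at most $p$, with coefficients in $\HH$, such that $\int\langle f_\theta a(e^{i\theta}),a(e^{i\theta})\rangle d\theta=0$. Then $a(e^{i\theta})=0$ wherever $f_\theta$ is injective. This can happen at no more than $p$ points. \hfill$\Box$

\head{Proof of Proposition \ref{pr.res}:} We first show that
\begin{equation}\label{eq.key}
P(\tau>0,\ \rho\le\tau/2)\to1\qquad\text{and}\qquad\rho'\ell\,\wh\delta^{-1/2}\stackrel P\to0.
\end{equation}
In all four cases $\Lambda$ can be taken constant, because $\Pi_0X_j=\Pi_0(X_j-X_j^{(j)})$. Note also that $\wh C_0-C_0$ is the mean over $\theta$ of $\EE(\theta)$ for centered data, so Lemma \ref{le.mom} applies to it.

In cases (a) and (b), $\rho$ and $\rho'$ are $O_P(\ell\sqrt{p/n})$, and $\|\wh C_0-C_0\|=O_P(n^{-1/2})=o_P(\lambda_m)$. For unit vectors $v\in\wh V$ we have $\langle C_0v,v\rangle\ge\lambda_m-2\|\wh C_0-C_0\|$. Hence $\delta\ge\delta_m$ and $\tau\ge\tau_{m,p}$ with probability tending to one. In case (a), $(\rho+\rho')\ell=o_P(\delta_m)$, and Lemma \ref{le.lower} gives $\wh\delta\ge\delta_m^2/C$. In case (b), $(\rho+\rho')\ell\sqrt p=o_P(\tau_{m,p})$, and the lemma gives $\wh\delta\ge\tau_{m,p}/(4p)$. Both cases yield \eqref{eq.key}.

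In cases (c) and (d), Lemma \ref{le.mom} gives $\rho\ell\stackrel P\to0$. Also $\rho'\le\rho\|Q^{1/2}\wh P\|_{HS}\le\rho(2\tr C_0)^{1/2}$. With probability tending to one,
\[ \tfrac67Q\le\wh C_0+\lambda_mI\le\tfrac87Q. \]
On this event the min-max principle gives $\wh\lambda_m+\lambda_m\ge\frac{12}7\lambda_m$. For $v\in\wh V_\C$ it follows that $|v|^2\ge\frac32\lambda_m\|v\|^2$, and so $\langle C_0v,v\rangle\ge|v|^2/3$. Thus $\delta\ge c/3$. By Lemma \ref{le.lower}, $\wh\delta$ is bounded away from zero, and \eqref{eq.key} follows.

Lemma \ref{le.lower} now gives the first assertion. For fixed $J\le m$, optimality of principal components gives $\tr((I-\wh P)\wh C_0)\le\tr((I-P_J)\wh C_0)$, and the right side tends to $\sum_{j>J}\lambda_j$. Moreover, $\lambda_j\|(I-\wh P)v_j\|^2\le\tr((I-\wh P)\wh C_0)+\|\wh C_0-C_0\|$. Hence, for every fixed $J$,
\begin{equation}\label{eq.pca}
\tr((I-\wh P)\wh C_0)\stackrel P\to0,\qquad\|(I-\wh P)P_J\|\stackrel P\to0.
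\end{equation}

Fix $\eta>0$. By the definition of $\Pi_0$ there are an integer $J$ and operator polynomials $B^{(j)}$, only finitely many of them nonzero, with $B^{(j)}=P_JB^{(j)}P_J$ and
\[ \sum_{j\ge1}\|B^{(j)}(L)X_0-\Pi_0X_j\|_2\le\eta. \]
Put $B_\omega=\sum_je^{-ij\omega}B^{(j)}$. Its degree is eventually less than $p$, and we apply Lemma \ref{le.cea} with $K=\wh PB_\omega\wh P$. The following statements hold uniformly in $\omega$. By \eqref{eq.pca}, the coefficients of $K-B_\omega$ are $o_P(1)$ and $r\le\eta+o_P(1)$. The number $M$ is bounded, and $(\tr\wh f_\omega)^{1/2}\le\Delta+M(n^{-1}\sum_t\|Y_t\|^2)^{1/2}$. In view of \eqref{eq.key}, the lemma gives
\begin{equation}\label{eq.Delta}
\sup_\omega\Delta\le3\eta+o_P(1),\qquad\sup_\omega\tr\wh f_\omega=O_P(1).
\end{equation}
For $p<t\le n$, the difference $G(L)Y_t-D_t(\omega)$ equals
\[ (\wh PY_t-X_t)+(1-e^{i\omega}L)\{K(L)Y_t-B_\omega(L)X_t\}+(1-e^{i\omega}L)\{B_\omega(L)X_t-h_t(\omega)\}. \]
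The first two terms have empirical mean square $o_P(1)$, uniformly in $\omega$. The supremum over $\omega$ of the norm of the third has $L^2$ norm at most $2\eta$. Since $\eta$ is arbitrary, Markov's inequality completes the proof. \hfill$\Box$

\head{Proof of Proposition \ref{pr.coup}:} Since $p=o(n)$, the ergodic theorem shows that the empirical law of $\Theta_{p+1},\ldots,\Theta_n$ converges in $d_2$ on $\ell^1(\HH)$ to the law of $\Theta_0$. Conditionally on the whole process $X$, we can therefore choose i.i.d.\ pairs $(I_t,\Theta^\circ_t)$ such that $I_t$ is uniform on $\{p+1,\ldots,n\}$, $\Theta^\circ_t$ has the law of $\Theta_0$, and $E^*\|\Theta_{I_0}-\Theta^\circ_0\|^2\to0$ in probability. We use the $I_t$ to draw the residuals in Step 3.

Put $D^*(\omega)=\wh\Psi(\omega)e^*_0$, which is the centered version of $\wh D_{I_0}(\omega)$. As $D^\circ_0(\omega)$ is centered, Proposition \ref{pr.res} gives
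\[ \sup_\omega E^*\|D^*(\omega)-D^\circ_0(\omega)\|^2\le\sup_\omega E^*\|\wh D_{I_0}(\omega)-D^\circ_0(\omega)\|^2\stackrel P\to0. \]
The process $X^*-X^\circ$ is stationary, and $2\pi$ times the trace of its spectral density operator equals $E^*\|D^*(\omega)-D^\circ_0(\omega)\|^2+E^*\|U^*_0\|^2$. By \eqref{eq.pca}, $E^*\|U^*_0\|^2\stackrel P\to0$. This proves the first claim. The two marginal laws depend only on the data, so the existence of such a coupling is a property of the data.

For the second claim, $2\pi\mathcal F^*_\omega=E^*D^*(\omega)\otimes D^*(\omega)+E^*U^*_0\otimes U^*_0$, and we apply
\begin{equation}\label{eq.nuc}
\|EZ\otimes Z-EZ'\otimes Z'\|_N\le\|Z-Z'\|_2(\|Z\|_2+\|Z'\|_2)
\end{equation}
to $D^*(\omega)$ and $D^\circ_0(\omega)$. \hfill$\Box$

\head{Proof of Theorem \ref{th.main}:} Apply Proposition \ref{pr.coup} with $c_t=n^{-1/2}e^{-it\omega}$ for $1\le t\le n$. The processes $X$ and $X^\circ$ have the same autocovariances, so (ii) follows from \eqref{eq.nuc}. Both satisfy the hypothesis of Lemma \ref{le.clt}, so (i) follows from the triangle inequality.

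For data-dependent parameters, keep $Q$, $\EE$, $\ell$, $\rho$ and $\rho'$ as defined for $(m,p)$. The identity \eqref{eq.diff} remains true on the smaller space of polynomials, and $\delta$ and $\tau$ can only increase. The deterministic Lemmas \ref{le.lower} and \ref{le.cea} therefore apply, and \eqref{eq.key} holds as before. The rest of the argument uses only that $\wh m,\wh p\to\infty$ in probability and $\wh p\le p=o(n)$. \hfill$\Box$

\head{Proof of Theorem \ref{th.fclt}:} The spectral density operator of $X^\circ_t-D^\circ_t(0)$ is continuous in nuclear norm and vanishes at zero. So its partial sums of length at most $n$ have $L^2$ norm $o(\sqrt n)$. Convergence of the finite dimensional distributions follows from Proposition \ref{pr.coup} and the central limit theorem for the i.i.d.\ sequence $D^\circ_t(0)$. By Doob's inequality, the partial sums of the $U^*_t$ are uniformly negligible. It remains to bound the oscillation of $T_k=\sum_{t=1}^k\xi^*_t$.

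For $k\le n$ write $T_k=\sum_sR_{k,s}e^*_s$. Each $R=R_{k,s}$ is a sum of at most $n$ consecutive Fourier coefficients of $\wh\Psi$. The $L^1$ bound for the Dirichlet kernel and \eqref{eq.Delta} give $n^{-1}\sum_t\|R\wh e_t\|^2=O_P(\log^2n)$, uniformly in $k$ and $s$. Each coordinate of $R\wh e_t$ has the form $a[Y]_t$ with $a\in\PP_p$. By \eqref{eq.equiv},
\[ |a[Y]_t|^2\le2\tau^{-1}H_n\|a\|_Y^2,\qquad H_n=\max_t\sum_{j=0}^p\|Q^{-1/2}Y_{t-j}\|^2. \]
The Cauchy--Schwarz inequality gives $H_n^2\le(p+1)\sum_t\|Q^{-1/2}Y_t\|^4$, so $H_n=O_P(\nu^2\sqrt{np})$. In case (d), \eqref{eq.chevet} with $q=\log n$ gives $H_n=O_P(p(N_m+\log n))$. In all four cases it follows that $H_n/\tau=o_P(n/\log^6n)$. Hence all $\|R_{k,s}e^*_s\|^2$ are bounded by a number $b_n=o_P(n/\log^4n)$.

By Proposition \ref{pr.coup}, $E^*\|T_k\|^2\le\sigma^2k$ with $\sigma^2=O_P(1)$. By independence, $E^*\|T_k\|^4\le3\sigma^4k^2+\sigma^2b_nk$. Dyadic chaining and stationarity give, for $k\le n$,
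\[ E^*\max_{i\le k}\|T_i\|^4\le\Big(\sum_{2^j\le k}\big(k2^{-j}E^*\|T_{2^j}\|^4\big)^{1/4}\Big)^4\le C(\sigma^4k^2+\sigma^2b_nk\log^4n). \]
Divide $\{1,\ldots,n\}$ into blocks of length $\lceil un\rceil$. The conditional probability that $T$ oscillates by more than $x\sqrt n$ within some block is at most $Cx^{-4}(\sigma^4u+o_P(1))$. Letting $u\to0$ gives the required equicontinuity. \hfill$\Box$

\head{Proof of Theorem \ref{th.counter}:} Let $u_1,u_2,\ldots$ be an orthonormal basis of an infinite dimensional $\HH$. For integers $n_2<n_3<\cdots$ to be chosen, put $d_1=1$ and
\[ \pi_j=\frac1{jn_j},\qquad d_j^2=4^{-j}\pi_j^{1/2},\qquad s_j=\frac{2^{-j}}{10},\qquad j\ge2. \]
Let all $\gamma_t$ and $\eta_{j,t}$ be independent. The $\gamma_t$ are standard normal. The variable $\eta_{j,t}$ takes each of the values $\pm\pi_j^{-1/2}$ with probability $\pi_j/2$ and is zero otherwise. Define
\[ X_t=\gamma_tu_1+\sum_{j\ge2}d_j\{\eta_{j,t}+s_j(\gamma_{t+1}+\gamma_{t-j})\}u_j. \]

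{\it Properties of the process.} This is a causal linear process with geometrically decaying coefficients in the innovations $\varepsilon_t=\gamma_{t+1}u_1+\sum_jd_j\eta_{j,t}u_j$. These have finite fourth moments, because $\sum_jd_j^2\|\eta_{j,0}^2\|_2=\sum_j4^{-j}$. For $v=\sum_jc_ju_j$,
\[ \langle f_\omega v,v\rangle=\sum_{j\ge2}d_j^2|c_j|^2+\Big|c_1+\sum_{j\ge2}d_js_j(e^{-i\omega}+e^{ij\omega})c_j\Big|^2. \]
Since $4\sum_js_j^2=1/300$, both $f_\omega$ and $C_0$ lie between $\frac12\mathrm{diag}(d_j^2)$ and $2\,\mathrm{diag}(d_j^2)$. As $d_{j+1}^2<d_j^2/4$, the eigenvalues are distinct. Furthermore, $C_0/4\le f_\omega\le4C_0$ and $\delta_k\ge d_k^2/16$.

Take $m=p=k$ for $n_k\le n<n_{k+1}$. If $a_{n_k}\ge k16^{k+2}$, then $m\le a_n$ and $n\delta_m^2\ge1/a_n$.

{\it The process seen in the sample.} With probability at least $1-1/k$ we have $\eta_{k,t}=0$ for $1\le t\le n_k$. On this event the first $k$ coordinates of the sample agree, up to scale factors, with those of the process
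\[ Z^{(1)}_t=\gamma_t,\qquad Z^{(j)}_t=\eta_{j,t}+s_j(\gamma_{t+1}+\gamma_{t-j})\ \ (1<j<k),\qquad Z^{(k)}_t=\gamma_{t+1}+\gamma_{t-k}. \]
The law of $Z$ does not depend on $n_k$, and the Yule--Walker fit is equivariant under scaling. The coordinates of $Z_0,\ldots,Z_{-k}$ are linearly independent in $L^2$.

Fix $k$, apply the VAR($k$) bootstrap to $Z_1,\ldots,Z_n$, and let $n\to\infty$. By the ergodic theorem, the fitted coefficients converge to those of the best linear predictor, which define a stable autoregression, and the residual law converges in $d_2$. By Lindeberg's theorem, the bootstrap law of the normalized mean of the first coordinate converges in probability to $N(0,\varsigma_k^2)$. Here $\varsigma_k^2$ is the long-run variance of the first coordinate in the limiting autoregression.

{\it The long-run variance.} We claim that $\varsigma_k\ge3/2$. Let $x_l=\gamma_{-l}$, and let $\mathcal K$ be the span of the coordinates of $Z_0,\ldots,Z_{1-k}$. The population version of \eqref{eq.gal} shows that $\varsigma_k=\|w\|_2$, where $w\in x_0+(1-L)\mathcal K$ and $w\perp L\mathcal K$. Since $x_{-1}+x_0+\cdots+x_k\in\mathcal K$, the variable
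\[ w^0=x_{-1}+x_0-x_{k+1} \]
also lies in $x_0+(1-L)\mathcal K$. For $1\le l\le k$ it is orthogonal to $Z^{(1)}_{-l}=x_l$ and to $Z^{(k)}_{-l}=x_{l-1}+x_{l+k}$, while
\[ Ew^0Z^{(j)}_{-l}=s_j\big(1\{l=1\}-1\{l=k+1-j\}\big),\qquad1<j<k. \]
Write $w-w^0=(1-L)y$ with $y\in\mathcal K$. Let $c_{j,l}$ be the coefficient of $Z^{(j)}_{-l}$ in $y$, with $c_{j,-1}=c_{j,k}=0$, and put $e_j^2=\sum_{l=0}^k(c_{j,l}-c_{j,l-1})^2$. The variables $\eta_{j,t}$ alone contribute $\sum_{1<j<k}e_j^2$ to $\|w-w^0\|_2^2$. Also $|c_{j,0}|\le e_j$ and $|c_{j,k-j}|\le\sqrt j\,e_j$. By \eqref{eq.energy},
\[ \|w-w^0\|_2^2=2E(w^0Ly)=2\sum_{1<j<k}s_j(c_{j,0}-c_{j,k-j})\le4\Big(\sum_{j\ge2}js_j^2\Big)^{1/2}\|w-w^0\|_2. \]
Hence $\|w-w^0\|_2\le0.2$, and $\varsigma_k\ge\sqrt3-0.2>3/2$.

{\it Choice of the sequence.} Choose $n_k$ so large that, with probability at least $1-2/k$, the following holds for the sample of length $n_k$ truncated to its first $k$ coordinates. Its covariance matrix and its block Toeplitz matrix of order $k+1$ are nonsingular, and the bootstrap law is within L\'evy distance $1/k$ of $N(0,\varsigma_k^2)$.

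At such a sample $\wh\lambda_k>0=\wh\lambda_{k+1}$. So $\wh P$, $\wh A$ and the bootstrap law depend continuously on the data in $\HH^{n_k}$ at that point. The law of the first $k$ coordinates does not depend on $n_{k+1},n_{k+2},\ldots$, and the other coordinates have total second moment at most $n_{k+1}^{-1/2}$. If $n_{k+1}$ is large enough, the bootstrap law for the full sample is therefore within $2/k$ of $N(0,\varsigma_k^2)$ with probability at least $1-3/k$. All these requirements on the $n_k$ can be met inductively. Finally, $\sqrt n\langle\overline X_n,u_1\rangle=n^{-1/2}\sum_{t=1}^n\gamma_t$ is standard normal. \hfill$\Box$

\end{document}
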